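\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of convergence for the inversive curve-lengthening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Wheeler showed that the inversive curve-lengthening flow carries every admissible co-compact curve with square-integrable invariant curvature to a loxodromic curve. We give a short self-contained proof of their theorem, including uniqueness, by writing the flow as a semilinear equation for the Schwarzian derivative. Only one integral estimate is needed.
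\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sixth-order M\"obius-invariant evolution equation
\begin{equation}\label{eq:flow}
\partial_tX=-Q_s\mathcal N
\end{equation}
for curves in $\CC\PP^1$. Here $s$, $Q$ and $\mathcal N$ are the arc length, curvature and normal vector of inversive geometry. Andrews and Wheeler \cite{AW} introduced \eqref{eq:flow} as the gradient flow of inversive length. Our purpose is to give a simpler proof of their main result.

\begin{theorem}\label{thm:main}
Suppose that $X_0:\RR\to\CC\PP^1$ is admissible and $L$-cocompact, and that $\int Q^2\,ds$ is finite over a period. Then \eqref{eq:flow} has exactly one solution $X:\RR\times[0,\infty)\to\CC\PP^1$ starting from $X_0$ that is smooth for $t>0$ and belongs to $C^{0,1/12}\left([0,\infty),C^4(\RR,\CC\PP^1)\right)$. Its Gauss map is H\"older continuous on $\RR\times[0,\infty)$.

As $t\to\infty$, the curves $X(\cdot,t)$ tend to an $L$-cocompact loxodromic curve, at an exponential rate in every $C^j$.
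\end{theorem}

The terms are defined in Section \ref{sec:geometry}. Two conventions, left implicit in \cite{AW}, should be stated. First, solutions share the symmetry of $X_0$, which we normalise as $X(x+1,t)=LX(x,t)$. Second, if $X_0$ is not smooth, then smoothness and smooth convergence are understood after a single time-independent $C^4$ change of parameter. This cannot be avoided, because a loxodromic curve with a non-smooth parametrisation is stationary. If $X_0$ is smooth, no change of parameter is needed.

The stationary curves have a long history: Liebmann \cite{Liebmann} conjectured that loxodromic arcs maximise inversive length, and Bolt \cite{Bolt} proved it. The treatment of the flow in \cite{AW} follows the scheme used for its affine analogue \cite{ACLF}. The length is bounded by classifying the possible $L$ and the homotopy classes of curves, and $\int Q^2\,ds$ is shown to decrease. All derivatives of $Q$ are then bounded by energy estimates and Gagliardo--Nirenberg inequalities. A further energy identity gives exponential decay, and irregular initial curves are reached by approximation. Short time existence for smooth curves is taken as known there, and no argument for uniqueness is written out.

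Our proof has two ingredients. The first is that, when the curve is parametrised with constant inversive speed, its Schwarzian derivative solves a semilinear equation $S_\tau=S^{(6)}+\cdots$ on a fixed circle, for which $L^2$ data are subcritical. One contraction argument therefore gives existence from irregular data, the bounds on all derivatives, and continuation. Applied to the pre-Schwarzian derivative, the same argument gives uniqueness. The second ingredient is one inequality for $\int(Q-c)^2\,ds$. For $c=0$ it says that $\int(Q^2+2)\,ds$ does not increase, which bounds curvature and length together. When $c$ is the mean of $Q$, it gives exponential decay. The classification of curves, the higher energy estimates, the Gagliardo--Nirenberg inequalities and the approximation step are all dispensed with.

The case $c=0$ of the inequality is the $L^2$ estimate of \cite{AW}, which we prove again; no result of that paper is assumed. The other tools are also borrowed. The Schwarzian description of curves is classical \cite{Patterson,Flanders}, and its variation formula is familiar from the KdV equation \cite{BPP}, as is the passage to the pre-Schwarzian, which is Miura's transformation \cite{Miura}. Constant speed parametrisation is a standard way of making the leading term of a curve flow linear \cite{HLS}. The contraction in time-weighted norms is the method of Fujita--Kato \cite{FK} and Weissler \cite{Weissler}, and proving uniqueness by restarting at small positive times is a device found in \cite{BC}. The $L^2$ oscillation of curvature was used for curve diffusion in \cite{Wheeler}.

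Section \ref{sec:geometry} sets up the geometry. In Section \ref{sec:evolution} we derive the equation for the Schwarzian, solve it for all time and prove exponential decay. In Section \ref{sec:curves} we return to the curves and deduce Theorem \ref{thm:main}.

\section{Inversive geometry and the Schwarzian derivative}\label{sec:geometry}

\subsection{Invariant parameter, curvature and normal vector}

The Schwarzian derivative of an immersion $X:\RR\to\CC\PP^1$ is given in any affine coordinate by
\[
\{X,x\}=\Big(\frac{X_{xx}}{X_x}\Big)_x-\frac12\Big(\frac{X_{xx}}{X_x}\Big)^2 .
\]
It is unchanged by M\"obius transformations of $X$, and under a change of parameter $y=\varphi(x)$ it obeys
\begin{equation}\label{eq:chain}
\{Y\circ\varphi,x\}=\varphi_x^2\,\{Y,y\}\circ\varphi+\{\varphi,x\}.
\end{equation}
If $u$ and $k$ are the Euclidean arc length and curvature, then $\{X,u\}=\frac12k^2+ik_u$. Since $\{\varphi,x\}$ is real, $\im\{X,x\}\,dx^2=k_u\,du^2$ in every parametrisation. The curve is \emph{admissible} if this form is positive, and the form is then written $ds^2$. The invariant curvature $Q$, which is real, and the invariant normal $\mathcal N$ are defined by
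\[
\{X,s\}=2Q+i,\qquad \mathcal N=iX_s .
\]
The curve is \emph{loxodromic} if $Q$ is constant.

Local square integrability of $Q$ means that the curve is $H^3_{\rm loc}$ as a function of $s$. Since $k_u=|X_s|^{-2}$, it is then $H^5_{\rm loc}$, and so $C^4$, as a function of $u$. As Theorem \ref{thm:main} requires, we take $X_0$ to be given in a $C^4$ parametrisation.

\subsection{Frames and the Gauss map}

Let $Y(y)$ be an immersion with Schwarzian $S$. Primes will always denote derivatives in $y$. The lift $\xi=(Y')^{-1/2}\binom Y1$ satisfies $\xi''=-\frac12S\xi$. Thus the \emph{frame} $F=(\xi',\xi)\in SL(2,\CC)$, defined up to sign, satisfies
\begin{equation}\label{eq:frenet}
F'=FA,\qquad A=\begin{pmatrix}0&1\\-\frac12S&0\end{pmatrix}.
\end{equation}
Conversely, the second column of any $SL(2,\CC)$-valued solution of \eqref{eq:frenet} projects to an immersion with Schwarzian $S$. M\"obius transformations act on frames by left multiplication. The $2$-jet of $Y$ is a smooth function of $F$, since $Y=\xi_1/\xi_2$ and $Y'=\xi_2^{-2}$.

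The \emph{Gauss map} $G$ of an admissible curve is the inverse of its frame in the parameter $s$. For a smooth curve, $z=G(0)X(s)$ has the expansion $s+\frac16(2Q+i)s^3+\frac1{12}Q_ss^4+O(s^5)$, so $\im z=\frac16(\re z)^3+O(s^5)$. This normal form is the definition of $G$ in \cite{AW}, and \eqref{eq:frenet} is the Serret--Frenet equation that defines $Q$ there. Our $G$, $s$, $Q$ and $\mathcal N$ are therefore the same as theirs.

\subsection{Variation equations}

Write $\D_Sv=v'''+2Sv'+S'v$.

\begin{lemma}\label{lem:variation}
If a smooth family of immersions satisfies $Y_\tau=vY'$, with $v$ complex valued, then
\begin{equation}\label{eq:variation}
S_\tau=\D_Sv\qquad\text{and}\qquad F_\tau=FB,\quad B=\begin{pmatrix}\frac12v'&v\\-\frac12(v''+Sv)&-\frac12v'\end{pmatrix}.
\end{equation}
Conversely, smooth functions $S,v$ that satisfy $S_\tau=\D_Sv$ for $y\in\RR$ and $\tau$ in an interval arise from such a family, which is unique up to a fixed M\"obius transformation. If $S$ and $v$ have period $1$ in $y$, then $Y(y+1,\tau)=MY(y,\tau)$ for a fixed M\"obius transformation $M$.
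\end{lemma}

\begin{proof}
The equation $Y_\tau=vY'$ is equivalent to $\xi_\tau=v\xi'-\frac12v'\xi$, and hence to $F_\tau=FB$. The integrability condition for the pair $F'=FA$, $F_\tau=FB$ is $A_\tau=B'+[A,B]$. The right side has lower left entry $-\frac12\D_Sv$ and all other entries zero, so the condition is $S_\tau=\D_Sv$. When it holds, the Frobenius theorem gives a solution $F$, unique up to a constant left factor. In the periodic case $F(y+1,\tau)$ is another solution.
\end{proof}

\subsection{Co-compactness}

Let $L$ be a M\"obius transformation. An admissible curve is \emph{$L$-cocompact} if it contains no fixed point of $L$ and, suitably parametrised, satisfies $X(x+1)=LX(x)$. We write $\ell$ for the inversive length of a period. The first condition follows from the second, by the following part of the Tait--Kneser theorem.

\begin{lemma}\label{lem:injective}
An admissible curve is injective.
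\end{lemma}

\begin{proof}
Suppose $Y(y_1)=Y(y_2)$ with $y_1<y_2$, and move this point to $0$. Then $\xi_1$ vanishes at $y_1$ and $y_2$, so $\int_{y_1}^{y_2}|\xi_1'|^2\,dy=\frac12\int_{y_1}^{y_2}S|\xi_1|^2\,dy$. The left side is real, while the right side has positive imaginary part.
\end{proof}

\section{The evolution equation for the Schwarzian}\label{sec:evolution}

For a function $f$ on $\RR/\ZZ$ we write $\int f=\int_0^1f\,dy$, denote its $C^j$ norm by $|f|_j$, and let $If$ be the primitive of $f-\int f$ that vanishes at $0$.

\subsection{The flow at constant speed}

For a complex function $S$ on $\RR/\ZZ$ put
\begin{equation}\label{eq:v}
\begin{gathered}
p=\re S,\qquad W=p'''+2pp',\qquad \mu=\int p'^2,\\
v=S'''+2\bar SS'-W(0)-I(p'^2),\qquad a=\re v .
\end{gathered}
\end{equation}
If $\im S$ is a constant $m$, this means that
\begin{equation}\label{eq:a}
v=a-2imp',\qquad a'=W'-p'^2+\mu,\qquad a(0)=0 .
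\end{equation}
We will show that the flow reduces to
\begin{equation}\label{eq:S}
S_\tau=\D_Sv .
\end{equation}
Since $\D_pp'=W'-p'^2$, for any real function $\alpha$ and real constant $m$ we have
\begin{equation}\label{eq:split}
\D_{p+im}(\alpha-2imp')=\D_p\alpha+4m^2p''+2im\,(\alpha'-W'+p'^2).
\end{equation}
So for $S=p+i\ell^2$, with $\ell>0$ independent of $y$, equation \eqref{eq:S} reads
\begin{equation}\label{eq:pl}
p_\tau=\D_pa+4\ell^4p'',\qquad \ell_\tau=\mu\ell .
\end{equation}

\begin{proposition}\label{prop:gauge}
Let $X$ solve \eqref{eq:flow}. Introduce a new time $\tau$, and curves $Y$ of constant inversive speed, by
\[
dt=4\ell^6\,d\tau,\qquad \varphi(x,\tau)=\frac1\ell\int_0^xds,\qquad X=Y\circ\varphi .
\]
Then the Schwarzian $S=p+i\ell^2$ of $Y$ solves \eqref{eq:S}, and with $v$ and $a$ as in \eqref{eq:v},
\begin{equation}\label{eq:Yphi}
Y_\tau=vY',\qquad \varphi_\tau=-a\circ\varphi .
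\end{equation}
Conversely, if curves $Y$ with Schwarzian $p+i\ell(\tau)^2$ and increasing diffeomorphisms $\varphi$ satisfy \eqref{eq:Yphi}, then $Y\circ\varphi$ satisfies \eqref{eq:flow} in the time $t$.
\end{proposition}

\begin{proof}
We have $ds=\ell\,dy$, so $S=\ell^2(2Q+i)$ and $Q_s\mathcal N=ip'Y'/(2\ell^4)$. Define $\alpha$ by $\varphi_\tau=-\alpha\circ\varphi$. By the chain rule, \eqref{eq:flow} is equivalent to $Y_\tau=(\alpha-2i\ell^2p')Y'$. This proves the converse. For the direct statement, note that $\alpha$ is periodic and $\alpha(0)=0$. Lemma \ref{lem:variation} and the imaginary part of \eqref{eq:split} give $\alpha'-W'+p'^2=\ell_\tau/\ell$. Integration over a period shows that this constant is $\mu$, so $\alpha=a$.
\end{proof}

\subsection{The \texorpdfstring{$L^2$}{L2} estimate}

\begin{proposition}\label{prop:energy}
Let $p,\ell$ be a smooth solution of \eqref{eq:pl}, and let $w=p-c$, where either $c=0$ or $c=\int p$. Then
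\begin{equation}\label{eq:energy}
\frac d{d\tau}\Big(\ell^{-3}\int w^2\Big)\le-\ell^{-3}\int(8\ell^4+4cw)\,p'^2 .
\end{equation}
\end{proposition}

\begin{proof}
In both cases $c\int w=c_\tau\int w=0$, so \eqref{eq:pl} gives
\[
\ell^3\frac d{d\tau}\Big(\ell^{-3}\int w^2\Big)=2\int w\,\D_pa-8\ell^4\int p'^2-3\mu\int w^2 .
\]
The operator $\D_p$ is skew-adjoint, and $\D_pw=W+wp'=H'$, where $H=p''+\frac32w^2+2cw$. Using \eqref{eq:a} and $\int p'^2p''=0$, we find
\begin{align*}
2\int w\,\D_pa=2\int a'H&=2\int(W'-p'^2+\mu)H\\
&=-2\int W(W+wp')-\int(3w^2+4cw)\,p'^2+3\mu\int w^2 .
\end{align*}
The terms $3\mu\int w^2$ cancel, and $2W^2+2Wwp'+3(wp')^2\ge0$.
\end{proof}

\subsection{Short time existence and higher derivatives}

A \emph{monomial} in $f$ of degree $n\ge1$ and order $r$ is an expression built from $n$ factors $f^{(j_1)},\dots,f^{(j_n)}$ or their conjugates, with $j_1+\dots+j_n=r$, using products and the operations $g\mapsto g(0)$, $g\mapsto\int g$ and $g\mapsto Ig$. These three operations are bounded on every $C^j$, so a monomial is estimated like an ordinary product.

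\begin{lemma}\label{lem:local}
Let $(E,\gamma)$ be $(L^2,\frac1{12})$ or $(C^0,0)$, and let $\R$ be a linear combination of monomials with $n\gamma+\frac r6\le\frac56$. Consider solutions of
\[
f_\tau=f^{(6)}+\R(f)
\]
on $\RR/\ZZ$ that are smooth for $\tau>0$ and continuous into $E$ for $\tau\ge0$.
\begin{enumerate}
\item[(i)] Such a solution is determined by its initial value.
\item[(ii)] Let $E=L^2$. For each $K>0$ there are $T>0$ and constants $C_j$ such that every $f_0$ with $\vn{f_0}_{L^2}\le K$ is the initial value of a solution on $[0,T]$ satisfying $|f(\tau)|_j\le C_j\tau^{-(2j+1)/12}$ for all $j\ge0$. If $f_0$ is smooth, then $f$ is smooth up to $\tau=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The semigroup $P_\tau=\exp(\tau\partial_y^6)$ is convolution over $\RR$ with $\tau^{-1/6}h(\tau^{-1/6}y)$, for a real Schwartz function $h$. Hence for $0<\tau\le1$
\begin{equation}\label{eq:heat}
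|P_\tau f|_{l+j}\le C\tau^{-j/6}|f|_l,\qquad |P_\tau f|_j\le C\tau^{-\gamma-j/6}\vn f_E ,
\end{equation}
where the Cauchy--Schwarz inequality is used when $E=L^2$. For $T\le1$ and continuous $f:(0,T]\to C^5$ set
\[
[f]_T=\sup_{0<\tau\le T}\ \max_{0\le j\le5}\ \tau^{\gamma+j/6}|f(\tau)|_j,\qquad
\Lambda f(\tau)=\int_0^\tau P_{\tau-\sigma}\R(f(\sigma))\,d\sigma .
\]
Choose $K_1\ge K$ so that $[P_\tau f_0]_1\le K_1$ whenever $\vn{f_0}_E\le K$. If $[f]_T,[g]_T\le3K_1$, the hypothesis on $\R$ gives $|\R(f)-\R(g)|_0\le C\tau^{-5/6}[f-g]_T$. For $j\le5$ we have $\int_0^\tau(\tau-\sigma)^{-j/6}\sigma^{-5/6}\,d\sigma=C\tau^{(1-j)/6}$. Therefore
\begin{equation}\label{eq:contraction}
[\Lambda f-\Lambda g]_T\le CT^{1/6}[f-g]_T\le\tfrac12[f-g]_T
\end{equation}
for all $T$ below a threshold depending only on $K$ and $\R$. Since $\Lambda0=0$, the map $f\mapsto P_\tau f_0+\Lambda f$ is a contraction of the ball of radius $3K_1$, with image in the ball of radius $\frac52K_1$.

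(i) Let $f,g$ be solutions on a compact time interval with the same initial value, and let $K$ bound their norms in $E$. For $\varepsilon>0$ the function $f_\varepsilon=f(\varepsilon+\cdot)$ is smooth, so $f_\varepsilon=P_\tau f(\varepsilon)+\Lambda f_\varepsilon$. The quantity $[f_\varepsilon]_{T'}$ is continuous in $T'\le T$, has limit at most $K$ as $T'\to0$, and never lies in $(\frac52K_1,3K_1]$. Hence $f_\varepsilon$ lies in the ball, and so does $g_\varepsilon$. Now \eqref{eq:contraction} gives $[f_\varepsilon-g_\varepsilon]_T\le C\vn{f(\varepsilon)-g(\varepsilon)}_E$, which tends to $0$ with $\varepsilon$. Thus $f=g$ up to time $T$, and the argument can be repeated.

(ii) Let $f$ be the fixed point. It tends to $f_0$ in $L^2$, because $|\Lambda f|_0\le C\tau^{1/6}$, and it satisfies the stated bounds for $j\le5$. Suppose they hold up to some $j\ge5$. As $\gamma>0$, every monomial in $\R$ has order at most $4$, so the product rule gives $|\R(f)|_{j-4}\le C\tau^{-5/6-(j-4)/6}$. Starting the integral equation at $\tau/2$ and using \eqref{eq:heat}, we obtain
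\[
|f(\tau)|_{j+1}\le C\tau^{-(j+1)/6}|f(\tau/2)|_0+C\int_{\tau/2}^\tau(\tau-\sigma)^{-5/6}\sigma^{-(j+1)/6}\,d\sigma\le C\tau^{-\gamma-(j+1)/6}.
\]
So the bounds hold for all $j$, and $f$ is a smooth solution for $\tau>0$. If $f_0$ is smooth, the contraction also works for a short time in the unweighted norm $\sup_\tau|f|_5$. The same induction, with the integral started at $0$, then bounds every derivative up to $\tau=0$.
\end{proof}

\subsection{Long time existence}

From now on constants may depend on the initial data.

\begin{proposition}\label{prop:global}
Let $S_0=p_0+i\ell_0^2$, where $p_0\in L^2(\RR/\ZZ)$ is real and $\ell_0>0$ is constant. Then \eqref{eq:S} has a solution $S=p+i\ell(\tau)^2\in C([0,\infty),L^2)$ with initial value $S_0$, smooth for $\tau>0$, such that
\begin{equation}\label{eq:bounds}
\ell_0\le\ell\le C,\qquad |S(\tau)|_j\le C_j\big(1+\tau^{-(2j+1)/12}\big)\quad\text{for all }j\ge0 .
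\end{equation}
If $S_0$ is smooth, then $S$ is smooth up to $\tau=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:v}, $v$ consists of linear monomials of order $3$ and quadratic ones of order at most $2$, while $v'-S^{(4)}$ is quadratic of order $2$. Hence $\R(S)=\D_Sv-S^{(6)}$ consists of quadratic monomials of order at most $4$ and cubic ones of order at most $3$. So Lemma \ref{lem:local} applies with $E=L^2$. The functions with constant imaginary part form a closed subspace, preserved by $P_\tau$ and, by \eqref{eq:a} and \eqref{eq:split}, by $\R$. The fixed point therefore lies in this subspace. Its imaginary part satisfies $m_\tau=2\mu m$, so $m=\ell^2$ with $\ell\ge\ell_0$.

For $c=0$ the right side of \eqref{eq:energy} is $-8\mu\ell=-8\ell_\tau$. Thus
\begin{equation}\label{eq:monotone}
\ell^{-3}\int p^2+8\ell\quad\text{is non-increasing.}
\end{equation}
This bounds $\ell$, and then $\vn S_{L^2}$, for as long as the solution exists. We may therefore apply Lemma \ref{lem:local} from any starting time with the same $T$ and $C_j$, which gives global existence and \eqref{eq:bounds}.
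\end{proof}

\subsection{Exponential decay}

\begin{proposition}\label{prop:decay}
With $\delta=\ell_0^4$, this solution satisfies $|p'|_j+|v|_j\le C_j\E^{-\delta\tau}$ for all $\tau\ge1$ and $j\ge0$.
\end{proposition}

\begin{proof}
The function $\mu=(\log\ell)_\tau\ge0$ is integrable on $[1,\infty)$, and has bounded derivative there by \eqref{eq:pl} and \eqref{eq:bounds}. Hence $\mu\to0$. Take $c=\int p$ in Proposition \ref{prop:energy}. Since $c$ is bounded and $w^2\le\mu$, we have $|cw|\le\ell^4$ for large $\tau$. Then $V=\ell^{-3}\int w^2$ satisfies
\[
V_\tau\le-4\ell\mu\le-4\delta V ,
\]
so $\vn w_{L^2}\le C\E^{-2\delta\tau}$. For $j\ge1$ and $\tau\ge1$ it follows from \eqref{eq:bounds} that
\[
|p^{(j)}|_0^2\le\int\big(p^{(j+1)}\big)^2=\Big|\int w\,p^{(2j+2)}\Big|\le C_j\E^{-2\delta\tau}.
\]
Finally, $S'=p'$, so every term of $v$ contains a derivative of $p$.
\end{proof}

\section{Flow of the curves}\label{sec:curves}

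We now prove Theorem \ref{thm:main}. Let $Y_0$ be the parametrisation of $X_0$ with constant inversive speed and period $1$. Its Schwarzian $S_0=\ell_0^2(2Q+i)$ lies in $L^2$. Let $S$ be the solution given by Proposition \ref{prop:global}.

\subsection{Existence and H\"older continuity}

For $\tau>0$, Lemma \ref{lem:variation} provides curves $Y$ with Schwarzian $S$ and frame $F$, such that $Y_\tau=vY'$ and $Y(y+1,\tau)=MY(y,\tau)$. Solve $\varphi_\tau=-a\circ\varphi$ for $\tau>0$ with $\varphi(x,1)=x$. Each $\varphi(\cdot,\tau)$ is a smooth diffeomorphism commuting with $x\mapsto x+1$. By Proposition \ref{prop:gauge}, $X=Y\circ\varphi$ is a smooth solution of \eqref{eq:flow} for $t=\int_0^\tau4\ell^6\,d\sigma>0$. The change from $\tau$ to $t$ is bi-Lipschitz, so it suffices to prove all estimates in terms of $\tau$. We first work on $0\le x\le1$.

Let $\omega(\tau)=\tau^{-11/12}$ for $\tau\le1$ and $\omega(\tau)=\E^{-\delta\tau}$ for $\tau>1$. By \eqref{eq:bounds} and Proposition \ref{prop:decay},
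\[
|v|_2+|S|_0|v|_0+|p'|_2+\mu\le C\omega,\qquad\text{and so}\qquad |B|_0+|aA|_0\le C\omega .
\]
The worst term near $\tau=0$ is $S^{(5)}$ in $v''$. Put $\hat F=F\circ\varphi$ and $\Sigma=\{X,x\}$. With functions of $y$ evaluated at $\varphi$, we have
\begin{equation}\label{eq:odes}
\hat F_\tau=\hat F(B-aA),\qquad(\log\varphi_x)_\tau=-a',\qquad(\log\varphi_x)_{x\tau}=-\varphi_xa'' .
\end{equation}
The last equation gives $\{\varphi,x\}_\tau=-\varphi_x^2a'''$. Hence, by \eqref{eq:chain} and \eqref{eq:pl},
\[
\im\Sigma=\ell^2\varphi_x^2,\qquad(\re\Sigma)_\tau=\varphi_x^2\,(p_\tau-\D_pa)=4\ell^4\varphi_x^2\,p'' .
\]
Since $\omega$ is integrable on $(0,\infty)$, these equations and $\ell_\tau=\mu\ell$ show in turn that
\[
\ell,\quad\hat F,\quad\varphi,\quad\log\varphi_x,\quad\varphi_{xx},\quad\Sigma,\quad\Sigma_x
\]
are bounded and have $\tau$-derivatives bounded by $C\omega$. They therefore extend to $\tau=0$ and are uniformly $\frac1{12}$-H\"older in $\tau$ on $[0,\infty)$. The $4$-jet of $X$ is a smooth function of these quantities: $\hat F$, $\varphi_x$ and $\varphi_{xx}$ determine the $2$-jet, and $X_{xxx}=\Sigma X_x+\frac32X_{xx}^2/X_x$. Thus $X\in C^{0,1/12}([0,\infty),C^4)$.

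The Gauss map is given by $G^{-1}=\hat F\operatorname{diag}(\ell^{-1/2},\ell^{1/2})$, so it too is $\frac1{12}$-H\"older in time. It is uniformly $\frac12$-H\"older in $x$, by \eqref{eq:frenet} and the bound on $\vn S_{L^2}$.

We next identify the initial curve. As $\tau\to0$, the matrix $F(0,\tau)$ converges because $|B|_0\le C\omega$, and $S\to S_0$ in $L^2$. By Gronwall's inequality, $F(\cdot,\tau)$ converges locally uniformly to a solution of \eqref{eq:frenet} with $S=S_0$. After applying a fixed M\"obius transformation to $Y$, we may assume that the limit is the frame of $Y_0$. Then $M=L$ and $X(\cdot,0)=Y_0\circ\varphi(\cdot,0)$. Hence $X_0=X(\chi(\cdot),0)$ for a diffeomorphism $\chi$ commuting with $x\mapsto x+1$, and $\chi$ is $C^4$ because both curves are $C^4$ immersions. The required solution is $X(\chi(x),t)$. If $X_0$ is smooth, then $S$ and $\varphi$ are smooth up to $\tau=0$, and so $\chi$ is smooth.

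\subsection{Convergence}

By Proposition \ref{prop:decay} and \eqref{eq:bounds}, the functions $a$, $B$ and $S_\tau=\D_Sv$ decay exponentially in every $C^j$. So $S$ tends to a constant with positive imaginary part. By $F_\tau=FB$, the frame converges exponentially in every $C^j$ on bounded intervals, and its limit is the frame of a loxodromic curve. From \eqref{eq:odes},
\[
\partial_\tau\partial_x^j\log\varphi_x=-\partial_x^j(a'\circ\varphi),
\]
and the right side involves only $j$ derivatives of $\varphi$. By induction on $j$, the maps $\varphi$ converge exponentially in every $C^j$ to a diffeomorphism. Hence $X$ converges in the same way to a loxodromic curve $X_\infty$ with $X_\infty(x+1)=LX_\infty(x)$.

By Lemma \ref{lem:injective}, the compact set $X([0,1]\times[0,\infty])$ contains no fixed point of $L$. So all the curves, including $X_\infty$, are $L$-cocompact. Moreover $L$ is conjugate to $z\mapsto\lambda z$ or $z\mapsto z+1$, so its powers $L^n$, $n\in\ZZ$, form a normal family away from its fixed points. Their derivatives of each order are thus bounded near this compact set, in the round metric, uniformly in $n$. Since $X(x+n,t)=L^nX(x,t)$, our estimates for $X$ on $[0,1]$ hold uniformly on $\RR$. Those for $G$ hold uniformly in any right-invariant metric on $PSL(2,\CC)$, since $G(x+n,t)=G(x,t)L^{-n}$.

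\subsection{Uniqueness}

Now let $X$ be any solution starting from $X_0$ that is smooth for $t>0$ and continuous into $C^4$ for $t\ge0$. Define $\tau$, $\varphi$ and $Y$ as in Proposition \ref{prop:gauge}. The element $ds$ involves three derivatives of $X$, so $\varphi$ and $Y$ are continuous into $C^2$ up to $\tau=0$. We do not know that $S$ is continuous into $L^2$ there, so we work with one derivative fewer.

Choose the affine coordinate so that $L$ fixes $\infty$. Then $L$ is an affine map, and the curves lie in $\CC$ by Lemma \ref{lem:injective}. The pre-Schwarzian $\psi=Y''/Y'$ is therefore periodic, and continuous into $C^0$ for $\tau\ge0$. From $Y_\tau=vY'$ we get
\[
\psi_\tau=(v'+\psi v)',
\]
where $v$ is given by \eqref{eq:v} with $S=\psi'-\frac12\psi^2$. Both $v$ and
\[
v'-\psi^{(5)}=-\tfrac12(\psi^2)^{(4)}+2(\bar SS')'-p'^2+\mu
\]
are combinations of monomials in $\psi$ of order at most $4$. Thus $\psi_\tau-\psi^{(6)}$ is a combination of monomials of order at most $5$. Lemma \ref{lem:local}(i), with $E=C^0$, shows that $\psi$ is determined by $X_0$.

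Two such solutions therefore have the same $S$, $v$ and $\ell$, and the same change of time. By Lemma \ref{lem:variation}, their curves $Y$ differ for $\tau>0$ by a fixed M\"obius transformation. By \eqref{eq:Yphi}, their maps $\varphi$ differ for $\tau>0$ by a fixed change of the parameter $x$. Letting $\tau\to0$ shows that both are the identity. The two solutions coincide, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}
The quantity in \eqref{eq:monotone} equals $4\int(Q^2+2)\,ds$. The length of a period thus never exceeds $\ell_0+\frac12\int Q^2\,ds\big|_{t=0}$.
\end{remark}

\begin{remark}
The uniqueness argument used neither H\"older continuity in time nor the finiteness of $\int Q^2\,ds$. It applies to every admissible co-compact initial curve of class $C^4$.
\end{remark}

\end{document}
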